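\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathcal A}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator*{\essinf}{ess\,inf}
\numberwithin{equation}{section}

\title[Uniqueness for $L^1$--gradient flows]{Uniqueness and non-uniqueness for the $L^1$--gradient flow of convex functionals}
\author{Claude}
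\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the uniqueness of the $L^1$-gradient flow of $\int_\Om F(Du)$, with $F$ convex, a question left open by Chambolle and Novaga. We prove that the flow starting from a continuous datum is unique, with no monotonicity of the datum and no strict convexity or smoothness of $F$. This holds for Neumann conditions on convex domains, and for Dirichlet conditions on domains admitting barriers. If $F$ grows at least like $|\xi|^d$ in dimension $d\ge2$, uniqueness extends to all data of finite energy. The exponent is optimal: for every $1<p<d$ we construct a smooth elliptic integrand with $p$-growth and a datum of finite energy whose minimizing movements have two different limits. In particular, for strongly convex integrands on a ball, uniqueness holds if $d\le 2$ and can fail in every dimension $d\ge3$.
\end{abstract}

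\maketitle
\tableofcontents

\section{Introduction}

Let $\Om\subset\R^d$ be a bounded connected open set with Lipschitz boundary. Let $F:\R^d\to[0,+\infty]$ be convex and lower semicontinuous, with $F(0)=0$ and $F(\xi)\ge c|\xi|-c'$ for some $c>0$. This paper concerns the steepest descent in $L^1(\Om)$ of the energy
\[
\Phi(u)=\int_\Om F(Du),
\]
under homogeneous Neumann conditions or under Dirichlet conditions. Write $\Psi$ for the energy including the boundary condition. Given $u^0$ with $\Psi(u^0)<+\infty$ and $\tau>0$, the minimizing movement scheme defines $u^n$ as a solution of
\begin{equation}\label{eq:MM}
\min_u\ \Psi(u)+\frac1{2\tau}\|u-u^{n-1}\|_1^2 .
\end{equation}
A \emph{limit solution} is a limit of $u_\tau(t)=u^{\lfloor t/\tau\rfloor}$ along some sequence $\tau\to0$. Formally, it satisfies
\begin{equation}\label{eq:flow}
0\in\partial\Psi(u)+\|\dot u\|_1\sign(\dot u),\qquad\text{where }\sign(0)=[-1,1].
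\end{equation}

This evolution was introduced by Chambolle and Novaga \cite{CN}. They proved that limit solutions exist and satisfy a dissipation inequality, and they derived \eqref{eq:flow} for strongly convex $F$. They obtained uniqueness in two cases: for the Dirichlet problem when $F$ is strictly convex and superlinear and $u^0$ is a subsolution, so that the flow is monotone \cite[Thm.~3.5]{CN}, and for $F(\xi)=|\xi|^2/2$ \cite[Thm.~4.1]{CN}. They left the general case open, and we know of no later result on it. The metric theory of \cite{AGS} gives no uniqueness in $L^1$. For related doubly nonlinear equations with a prescribed dissipation, comparison results can be found in \cite{CD,Me}. In \eqref{eq:flow}, however, the threshold $\|\dot u\|_1$ is itself an unknown.

We show that uniqueness is false in full generality, even for smooth strongly convex integrands. We also show that it is true, among all curves of maximal slope, for continuous data and for integrands growing like $|\xi|^d$ or faster.

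The positive results rest on two facts. First, the slope of the energy decreases along the flow, and a flow with slope larger than $\mu$ cannot cross a supersolution of $\Div\nabla F(Dw)\le\mu$. Second, the Hopf--Lax operator with Hamiltonian $F$, at time $\eps$, turns the bound $\Div\nabla F(Dw)\le d/r$ into the strictly better bound $d/(r+\eps)$. Each of two flows thus provides a barrier for the other one, which remains valid until the inverse slope has increased by $\eps/d$. We can then advance the two flows in turn. Inf-convolutions are a classical tool for viscosity solutions \cite{CIL}, and the preservation of Laplacian bounds by the Hopf--Lax semigroup is studied in \cite[Sec.~4]{MS}. Here we need the dimensional gain, for an arbitrary convex $F$ and up to the boundary.

\smallskip
The paper is organized as follows. In Section~\ref{sec:flows} we define gradient flows and prove the barrier property. Section~\ref{sec:HL} is devoted to the Hopf--Lax operator.

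In Section~\ref{sec:uniq} we prove uniqueness for continuous data (Theorem~\ref{th:cont}). For the Neumann problem, $\Om$ is convex and $F$ is arbitrary. For the Dirichlet problem we need boundary barriers, which exist for instance on every Lipschitz domain if $F$ has $p$-growth with $p>1$. We also derive \eqref{eq:flow} without strong convexity, for the Neumann problem with Lipschitz data. We then prove uniqueness for all data of finite energy when $F(\xi)\ge c|\xi|^d-c'$ and $d\ge2$ (Theorem~\ref{th:crit}).

In Section~\ref{sec:non} we construct, for each $1<p<d$, a smooth elliptic integrand with $p$-growth and a datum, singular at one point only, with two different limit solutions (Theorem~\ref{th:non}). Appendix~\ref{app} contains an approximation lemma.

Two cases are not settled here. One is the Neumann problem on non-convex domains for strictly convex $F$; for general $F$ uniqueness can fail there, see Remark~\ref{rem:nonconvex}. The other is that of bounded discontinuous data when $F$ is strongly convex and $d\ge3$, since the datum of Theorem~\ref{th:non} is unbounded.

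\section{Gradient flows and barriers}\label{sec:flows}

\subsection{The energy}
For an open set $D$ and $u\in BV(D)$ we let
\[
\Phi(u;D)=\int_DF(\nabla u)\,dx+\int_D F^\infty(D^su),
\]
where $F^\infty$ is the recession function. We set $\Phi(u;D)=+\infty$ on the rest of $L^1(D)$, and $\Phi=\Phi(\cdot\,;\Om)$. In the Neumann case $\Psi=\Phi$. In the Dirichlet case we always assume that $F$ is real-valued and that the boundary datum $g$ is continuous, and
\[
\Psi(u)=\Phi_g(u):=\Phi(u)+\int_{\partial\Om}F^\infty((g-u)\nu)\,d\mathcal H^{d-1}.
\]
By \cite[Appendix A]{CN}, these functionals are convex and lower semicontinuous in $L^1$, and
\begin{equation}\label{eq:sub}
\Phi(u\wedge v)+\Phi(u\vee v)\le\Phi(u)+\Phi(v).
\end{equation}
Since $t\mapsto F^\infty(t\nu)$ is convex, it follows that
\begin{equation}\label{eq:subD}
\Phi_g(u\wedge v)+\Phi_{g'}(u\vee v)\le\Phi_g(u)+\Phi_{g'}(v)\qquad\text{if }g\le g'.
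\end{equation}
Our assumptions are invariant under the change of $(u,g,F)$ into $(-u,-g,F(-\,\cdot))$. We use this symmetry to turn upper bounds into lower bounds.

\subsection{Curves of maximal slope}
If $\Psi(w)<+\infty$, the slope $|\partial\Psi|(w)$ is the least $\lambda\in[0,+\infty]$ such that
\begin{equation}\label{eq:slope}
\Psi(w)\le\Psi(v)+\lambda\|v-w\|_1\qquad\text{for all }v\in L^1(\Om).
\end{equation}
It is lower semicontinuous. When finite, it is the least $L^\infty$ norm of a subgradient \cite[Prop.~1.4.4]{AGS}.

\begin{definition}
Let $\Psi(u^0)<+\infty$. A \emph{gradient flow} starting from $u^0$ is a curve $u:[0,+\infty)\to L^1(\Om)$, absolutely continuous on bounded intervals, such that $u(0)=u^0$ and
\begin{equation}\label{eq:EDI}
\Psi(u(t))+\frac12\int_0^t\big(|u'|^2+\lambda^2\big)\,ds\le\Psi(u^0)\qquad\text{for all }t>0.
\end{equation}
Here $|u'|$ is the metric derivative and $\lambda(t)=|\partial\Psi|(u(t))$.
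\end{definition}

By \cite[Thms.~2.3 and 2.11]{CN}, every sequence $\tau\to0$ has a subsequence along which $u_\tau$ converges in $L^1(\Om)$, locally uniformly in time, to a gradient flow. So if the gradient flow is unique, the whole family $u_\tau$ converges to it.

The slope is a strong upper gradient \cite[Cor.~2.4.10]{AGS}, that is, $|\Psi(u(t))-\Psi(u(s))|\le\int_s^t\lambda|u'|$. Together with \eqref{eq:EDI} this gives
\begin{equation}\label{eq:EDE}
|u'|=\lambda\ \text{ a.e.},\qquad \Psi(u(s))-\Psi(u(t))=\int_s^t\lambda^2\quad\text{for }0\le s\le t.
\end{equation}

\begin{lemma}
Along a gradient flow, $\lambda$ is non-increasing and right-continuous.
\end{lemma}

\begin{proof}
Suppose that $\lambda(s)<\mu<\lambda(t)$ with $s<t$. By lower semicontinuity there is a last time $s'<t$ with $\lambda(s')\le\mu$. By \eqref{eq:slope} and \eqref{eq:EDE}, $\int_{s'}^t\lambda^2\le\mu\int_{s'}^t\lambda$. This is impossible, since $\lambda>\mu$ on $(s',t]$. Right continuity follows from monotonicity and lower semicontinuity.
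\end{proof}

In particular $t\lambda(t)^2\le\Psi(u^0)$. We can therefore use the inverse slope as a clock, setting
\[
T_u(0)=0,\qquad T_u(r)=\min\{t\ge0:\lambda(t)\le d/r\}\quad\text{for }r>0.
\]
We have $T_u(r)\le\Psi(u^0)r^2/d^2$. The slope is positive before $T_u(\infty):=\sup_rT_u(r)$, and the flow is constant afterwards.

\subsection{Barriers}

\begin{lemma}\label{lem:barrier}
Let $u$ be a gradient flow, let $0\le t_0<t_1$ and $\mu_0\ge0$, and assume that $\lambda(t)>\mu_0$ for $t<t_1$. Let $\Theta:L^1(\Om)\to[0,+\infty]$ and $w\in\dom\Theta$ satisfy, for all $v\ge w$ and $t\in[t_0,t_1]$,
\begin{gather}
\Theta(w)\le\Theta(v)+\mu_0\int_\Om(v-w),\label{eq:b1}\\
\Psi(u(t)\wedge v)+\Theta(u(t)\vee v)\le\Psi(u(t))+\Theta(v).\label{eq:b2}
\end{gather}
If $u(t_0)\le w$, then $u(t)\le w$ for all $t\in[t_0,t_1]$.
\end{lemma}

\begin{proof}
Fix $t_2\in(t_0,t_1)$ and $\mu\in(\mu_0,\lambda(t_2))$. Set
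\[
E(v)=\Theta(v)+\mu\int_\Om v,\qquad m(t)=\inf\{E(v):v\ge u(t)\vee w\}.
\]
By \eqref{eq:b2} with $v=w$,
\[
m(t)\le E(w)+\Psi(u(t))-\Psi(u(t)\wedge w)+\mu\int_\Om(u(t)-w)^+ .
\]
Hence $m$ is finite. Since $\Psi$ is lower semicontinuous, we also get $\limsup_{t\downarrow t_0}m(t)\le E(w)$.

Let $t_0<s<t\le t_2$, and let $v\ge u(s)\vee w$ with $E(v)<+\infty$. Put $\ell=\|u(t)-u(s)\|_1$ and $e=\int_\Om(u(t)-v)^+$. As $u(s)\le v$, we have $\|u(t)\wedge v-u(s)\|_1=\ell-e$. By \eqref{eq:slope} and \eqref{eq:EDE},
\[
\Psi(u(t)\wedge v)\ge\Psi(u(s))-\lambda(s)(\ell-e)\ge\Psi(u(t))+\lambda(t)\ell-\lambda(s)(\ell-e).
\]
Then \eqref{eq:b2} gives
\[
E(u(t)\vee v)-E(v)\le(\lambda(s)-\lambda(t))\ell-(\lambda(s)-\mu)e,
\]
so that
\[
m(t)-m(s)\le(\lambda(s)-\lambda(t))\,\|u(t)-u(s)\|_1 .
\]
Summing over finer and finer partitions, we see that $m$ is non-increasing on $(t_0,t_2]$. Thus $m(t_2)\le E(w)$. On the other hand, \eqref{eq:b1} gives $m(t_2)\ge E(w)+(\mu-\mu_0)\int_\Om(u(t_2)-w)^+$. Therefore $u(t_2)\le w$. The case $t_2=t_1$ follows by continuity.
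\end{proof}

\begin{remark}\label{rem:max}
Take $\mu_0=0$, and use \eqref{eq:sub} or \eqref{eq:subD} to check \eqref{eq:b2}. We find that a bound $u(t_0)\le h$ persists for all $t\ge t_0$ in the following cases. In the Neumann case, $h$ is a constant. In the Dirichlet case, $h\in C(\overline\Om)$ has finite energy, minimizes $\Phi_h$, and satisfies $h\ge g$ on $\partial\Om$. Affine functions $h$ always minimize $\Phi_h$, as one sees by integrating $F(\xi)\ge F(\nabla h)+z\cdot(\xi-\nabla h)$ with $z\in\partial F(\nabla h)$. In particular, a flow which is bounded at some time stays bounded.
\end{remark}

\section{Inf-convolution of supersolutions}\label{sec:HL}

In this section $D$ is a bounded convex open set, and we write $\Phi$ for $\Phi(\cdot\,;D)$. For $\eps>0$ we let
\[
c_\eps(\xi)=\eps F^*(\xi/\eps),\qquad Q_\eps f(x)=\essinf_{y\in D}\big(f(y)+c_\eps(x-y)\big).
\]
The function $c_\eps$ is convex, nonnegative and lower semicontinuous. It vanishes at $0$ and is continuous near $0$. Up to null sets, $Q_\eps f$ is the largest function $w$ such that $w(x)\le f(y)+c_\eps(x-y)$ for a.e.\ $(x,y)$.

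Given an open set $A\subset D$, we say that $f$ is a \emph{$\mu$-supersolution in $A$} if $\Phi(f)<+\infty$ and
\[
\Phi(f)\le\Phi(v)+\mu\int_D(v-f)\qquad\text{whenever $v\ge f$ and $v=f$ a.e.\ outside $A$.}
\]
Competitors are not constrained on $\partial D$. Every function of finite energy is a supersolution in $A=\emptyset$.

\begin{proposition}\label{prop:HL}
Let $r,\eps>0$, and let $f$ be a $d/r$-supersolution in $A$ with $|f|\le M$. Let $\rho\in(0,+\infty]$ be such that $c_\eps(\xi)>2M$ for $|\xi|\ge\rho$, and set
\[
A'=\{x\in D:B_\rho(x)\cap D\subset A\},\qquad b=\frac d{r+\eps}\ \text{ in }A',\qquad b=\frac d\eps\ \text{ in }D\setminus A'.
\]
Then $w=Q_\eps f$ has finite energy, and
\begin{equation}\label{eq:HL}
\Phi(w)\le\Phi(v)+\int_Db\,(v-w)\qquad\text{for all }v\ge w.
\end{equation}
\end{proposition}

\begin{proof}
In the first three steps we assume that $F$ is smooth and strongly convex. Then $c=c_\eps$ is smooth, with bounded Hessian, and $f\in H^1(D)$. For $y\in\overline D$ let $f_*(y)=\lim_{\delta\to0}\essinf_{B_\delta(y)\cap D}f$. This function is lower semicontinuous, $f_*\le f$ a.e., and
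\[
w(x)=\min_{y\in\overline D}\big(f_*(y)+c(x-y)\big).
\]
In particular $w$ is Lipschitz and semiconcave.

\smallskip\noindent\emph{Step 1. Test functions.} Let $y\in\overline D$ have a neighbourhood whose intersection with $D$ lies in $A$. Let $\psi$ be smooth and such that $f_*-\psi$ has a strict local minimum in $\overline D$, equal to $0$, at $y$. If $y\in\partial D$, assume also that $\nabla F(\nabla\psi)\cdot\nu\le0$ a.e.\ on $\partial D$ near $y$. We claim that
\begin{equation}\label{eq:visc}
\Div\nabla F(\nabla\psi)(y)\le d/r.
\end{equation}
Otherwise the opposite inequality holds in a small ball $B$ centered at $y$. For small $\delta>0$, the function $\phi=(\psi+\delta-f)^+\chi_B$ belongs to $H^1(D)$ and is not zero. By convexity,
\[
\Phi(f+\phi)-\Phi(f)\le\int_D\nabla F(\nabla\psi)\cdot\nabla\phi\le-\int_D\phi\Div\nabla F(\nabla\psi)<-\frac dr\int_D\phi,
\]
a contradiction.

\smallskip\noindent\emph{Step 2. The pointwise bound.} Let $x\in D$ be a point where $w$ is twice differentiable, and let $y$ be a minimum point in the formula for $w(x)$. Put $p=\nabla w(x)$, $X=D^2w(x)$ and $H=D^2F(p)$. Then $p=\nabla c(x-y)$, whence
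\begin{equation}\label{eq:z}
z(x):=\nabla F(p)=\frac{x-y}\eps,\qquad X\le D^2c(x-y)=\frac1\eps H^{-1}.
\end{equation}
Thus $\tr(HX)\le d/\eps$.

Assume now that $x\in A'$. As $c(x-y)\le2M$, we have $|x-y|<\rho$, so Step~1 applies at $y$. We first show that $y\notin\partial D$. If $y\in\partial D$, let $\ell$ be a nonconstant affine function with $\ell(y)=0$ and $\ell\ge0$ in $D$. For $\eta,K>0$, the function
\[
\psi(y')=w(x)-c(x-y')-|y'-y|^2-\eta\ell(y')+K\ell(y')^2
\]
touches $f_*$ strictly from below at $y$. By convexity of $D$, $(x-y')\cdot\nu(y')\le-\dist(x,\partial D)$ for a.e.\ $y'\in\partial D$. So the boundary condition in Step~1 holds if $\eta$ is small. For large $K$ this contradicts \eqref{eq:visc}.

Hence $y\in D$. Let $\kappa=1+\eps/r$. For small $h\in\R^d$,
\begin{align*}
f_*(y+h)&\ge w(x+\kappa h)-c(x-y+(\kappa-1)h)\\
&=f_*(y)+p\cdot h+\frac12\Big(\kappa^2X-\frac{(\kappa-1)^2}\eps H^{-1}\Big)h\cdot h+o(|h|^2).
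\end{align*}
We apply \eqref{eq:visc} to this quadratic polynomial minus $\eta|h|^2$, and let $\eta\to0$. We get
\[
\kappa^2\tr(HX)\le\frac dr+\frac{d\eps}{r^2}=\frac{\kappa d}r,\qquad\text{that is,}\qquad\tr(HX)\le\frac d{r+\eps}.
\]
By Alexandrov's theorem, $\tr(D^2F(\nabla w)D^2w)\le b$ a.e.\ in $D$.

\smallskip\noindent\emph{Step 3. The weak formulation.} We argue as in \cite{JJ}. If $w_\delta$ are mollifications of $w$, the functions $\Div\nabla F(\nabla w_\delta)$ are uniformly bounded from above and converge a.e.\ to $\tr(D^2F(\nabla w)D^2w)$. By Fatou's lemma, $\Div z\le b$ in the sense of distributions.

The function $\mathsf d=\dist(\cdot,\partial D)$ is concave in $\overline D$, so \eqref{eq:z} gives $z\cdot\nabla\mathsf d\le\mathsf d/\eps$ a.e. Given $0\le\phi\in C^1(\overline D)$, we test with $\phi\min\{\mathsf d/\delta,1\}$. The term containing $\nabla\mathsf d$ is at most $\eps^{-1}\int_{\{\mathsf d<\delta\}}\phi$. Letting $\delta\to0$ we obtain
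\[
\int_D(z\cdot\nabla\phi+b\phi)\ge0.
\]
This extends to $0\le\phi\in H^1(D)$, and \eqref{eq:HL} follows from the convexity of $F$.

\smallskip\noindent\emph{Step 4. General integrands.} We use the notation of Appendix~\ref{app}, and denote by $c^k_\eps$ and $Q^k_\eps$ the objects associated with $F_k$. Note that $|w|\le M$. Let $f_j,w_j$ be the regularizations \eqref{eq:reg} of $f,w$. For a.e.\ $(x,y)$,
\[
w_j(x)-f_j(y)\le\theta_j^{-1}c_\eps(\theta_j(x-y))\le c_\eps(x-y).
\]
If $c_\eps(x-y)$ is finite, then $c_\eps$ is continuous at $\theta_j(x-y)$. So these inequalities hold everywhere in $\overline D\times\overline D$. By Lemma~\ref{lem:approx} and compactness, after replacing $(F_k)$ by a subsequence $(F_j)$, we may assume that
\begin{equation}\label{eq:diag}
w_j(x)-f_j(y)\le c^j_\eps(x-y)+1/j,\qquad\Phi_j(f_j)\le\Phi(f)+o(1).
\end{equation}

Fix $r'\in(0,r)$. Let $\tilde f_j$ minimize $\Phi_j(v)+\frac d{r'}\int_Dv$ among the functions $v\ge f_j$ which equal $f_j$ outside $A$. This is a $d/r'$-supersolution in $A$ for $F_j$, and $|\tilde f_j|\le M/\theta_j$ by truncation. Any $L^1$ limit point $\tilde f$ of $(\tilde f_j)$ satisfies $\tilde f\ge f$, with equality outside $A$, and
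\[
\Phi(\tilde f)+\frac d{r'}\int_D(\tilde f-f)\le\Phi(f)\le\Phi(\tilde f)+\frac dr\int_D(\tilde f-f).
\]
Hence $\tilde f=f$. Along a subsequence, $\tilde f_j\to f$ and $w_j\to w$ a.e.

Let $\tilde w_j=Q^j_\eps\tilde f_j$. We have $\tilde w_j\ge w_j-1/j$ by \eqref{eq:diag}, and $\limsup_j\tilde w_j\le w$ a.e.\ by Lemma~\ref{lem:approx}(i). So $\tilde w_j\to w$ in $L^1$. For large $j$, Lemma~\ref{lem:approx}(i) and convexity also give $c_\eps^j(\xi)>2M/\theta_j$ for $|\xi|\ge\rho$. By the previous steps, $\tilde w_j$ satisfies \eqref{eq:HL} for $\Phi_j$, with the function $b'$ obtained by replacing $r$ with $r'$.

Let $v\ge w$ have finite energy, and let $v_j\to v$ with $\Phi_j(v_j)\to\Phi(v)$. Comparing $\tilde w_j$ with $\tilde w_j\vee v_j$ and using \eqref{eq:sub}, we find
\[
\Phi_j(\tilde w_j\wedge v_j)\le\Phi_j(v_j)+\int_Db'\,(v_j-\tilde w_j)^+.
\]
Letting $j\to\infty$ and then $r'\to r$ gives \eqref{eq:HL}. The choice $v=M$ shows that $\Phi(w)<+\infty$.
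\end{proof}

\section{Uniqueness of solutions}\label{sec:uniq}

\subsection{Comparison at equal slopes}
Let $u,v$ be two gradient flows of $\Psi$. We set
\[
U(r)=u(T_u(r)),\qquad V(r)=v(T_v(r)),\qquad S_\rho=\{x\in\Om:\dist(x,\partial\Om)<\rho\}.
\]
In the Dirichlet case we extend $g$ continuously to $\overline\Om$.

\begin{proposition}\label{prop:comp}
Let $r_0\ge0$ be such that $U(r_0),V(r_0)\in C(\overline\Om)$. In the Neumann case assume that $\Om$ is convex. In the Dirichlet case assume that
\begin{equation}\label{eq:BC}
\lim_{\rho\to0}\ \sup_{t\ge T_u(r_0)}\|u(t)-g\|_{L^\infty(S_\rho)}=0,
\end{equation}
and the same for $v$. Let $\delta>\|U(r_0)-V(r_0)\|_\infty$. Then, for all sufficiently small $\eps>0$,
\begin{equation}\label{eq:P}
u(s,x)-v(t,y)\le\delta+c_\eps(x-y)\qquad\text{for a.e.\ }(x,y)\in\Om\times\Om,
\end{equation}
and $\|u(s)-v(t)\|_\infty\le\delta$, whenever
\begin{equation}\label{eq:box}
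T_u(r)\le s\le T_u(r+\eps),\qquad T_v(r)\le t\le T_v(r+\eps),\qquad r\ge r_0.
\end{equation}
\end{proposition}

\begin{proof}
We call $P(s,t)$ the property \eqref{eq:P}. Since $c_\eps$ is continuous at $0$, it implies $u(s)\le v(t)+\delta$. The reverse bound follows by exchanging $u$ and $v$, so it is enough to prove $P(s,t)$. We only consider times $s\ge T_u(r_0)$ and $t\ge T_v(r_0)$. By Remark~\ref{rem:max}, there is $M$ such that $|u(s)|,|v(t)|\le M-\delta$.

\smallskip\noindent\emph{Step 1. The initial inequality.} As $\eps\downarrow0$, $c_\eps$ increases to the support function $c_0$ of $\dom F$. We have $V(r_0)(x)-V(r_0)(y)\le c_0(x-y)$. This is trivial if $F$ is real-valued. If $\Om$ is convex, it follows by mollification from the finiteness of the energy. Thus the compact sets
\[
\{(x,y)\in\overline\Om\times\overline\Om:U(r_0)(x)-V(r_0)(y)-c_\eps(x-y)\ge\delta\}
\]
decrease to the empty set. Hence $P(T_u(r_0),T_v(r_0))$ holds for small $\eps$.

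\smallskip\noindent\emph{Step 2. Advancing one flow.} We claim that, for $r\ge r_0$,
\begin{equation}\label{eq:leap}
P(s,t),\quad t\ge T_v(r),\quad s\le s'\le T_u(r+\eps)\qquad\Longrightarrow\qquad P(s',t).
\end{equation}
When $r=0$, Proposition~\ref{prop:HL} is applied below with $A=\emptyset$, so that $b=d/\eps$.

In the Neumann case, $f=v(t)+\delta$ is a $d/r$-supersolution in $\Om$. By Proposition~\ref{prop:HL} with $A=D=\Om$ and $\rho=+\infty$, the function $w=Q_\eps f$ is a $d/(r+\eps)$-supersolution. The property $P(s,t)$ means that $u(s)\le w$, and the slope of $u$ exceeds $d/(r+\eps)$ before $T_u(r+\eps)$. Lemma~\ref{lem:barrier} with $\Theta=\Phi$ gives $u(s')\le w$, which is $P(s',t)$. No smallness of $\eps$ is used here.

In the Dirichlet case we use \eqref{eq:BC} to fix $\rho>0$ such that, at all times, $u(s,x)-v(t,y)\le\delta$ for a.e.\ $x,y\in S_{5\rho}$ with $|x-y|<\rho$. As $F$ is real-valued, for small $\eps$ we have $c_\eps(\xi)>2M$ when $|\xi|\ge\rho$. Then
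\begin{equation}\label{eq:auto}
\text{the inequality \eqref{eq:P} holds at all times if $x\in S_{4\rho}$ or $y\in S_{4\rho}$.}
\end{equation}
Let $D$ be a ball containing $\overline\Om$. Let $\beta:\Om\to[-M,M]$ be Lipschitz, equal to $M$ in $S_{\rho/2}$ and to $-M$ outside $S_\rho$. Define $f=(v(t)+\delta)\vee\beta$ in $\Om$ and $f=M$ in $D\setminus\Om$. This function has finite energy in $D$, and it is a $d/r$-supersolution in $A=\Om\setminus\overline{S_{2\rho}}$. By Proposition~\ref{prop:HL}, $w=Q_\eps f$ is a $d/(r+\eps)$-supersolution in $K=\Om\setminus\overline{S_{3\rho}}$.

By $P(s,t)$ we have $u(s)\le w$ in $\Om$, and by \eqref{eq:auto} the flow $u$ lies below $w$ in $S_{4\rho}$ at all times. Let $\Theta$ be equal to $\Phi$ on the functions which agree with $w$ outside $K$, and to $+\infty$ elsewhere. Then \eqref{eq:b1} holds with $\mu_0=d/(r+\eps)$. Moreover \eqref{eq:b2} follows from \eqref{eq:sub}, because the boundary terms on its two sides coincide. Lemma~\ref{lem:barrier} gives $u(s')\le w$. This is \eqref{eq:P} at $(s',t)$ for $y\notin S_\rho$, and \eqref{eq:auto} covers the remaining points. The claim is proved.

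\smallskip\noindent\emph{Step 3. Iteration.} The property \eqref{eq:P} is unchanged if we replace $(u,v,F)$ by $(-v,-u,F(-\,\cdot))$ and exchange $(s,x)$ with $(t,y)$. So we also have
\[
P(s,t),\quad s\ge T_u(r),\quad t\le t'\le T_v(r+\eps)\qquad\Longrightarrow\qquad P(s,t').
\]
Combining this with \eqref{eq:leap}, we see that $P(T_u(r),T_v(r))$ implies $P(s,t)$ in the whole rectangle \eqref{eq:box}. In particular it implies $P(T_u(r'),T_v(r'))$ for $r\le r'\le r+\eps$. We conclude by induction, starting from Step~1.
\end{proof}

The next lemma recovers the time variable from the slope.

\begin{lemma}\label{lem:time}
Let $u(0)=v(0)$. Suppose that for every $\delta>0$ the assumptions of Proposition~\ref{prop:comp} hold for some $r_0\in[0,\delta]$ with $\|U(r_0)-V(r_0)\|_\infty<\delta$. Then $u=v$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:comp}, $U(r)=V(r)$ for all $r\ge0$. Let $e(r)=\Psi(U(r))$. For $0\le r<r'$, the slope of $u$ lies between $d/r'$ and $d/r$ on $[T_u(r),T_u(r'))$. Hence \eqref{eq:EDE} gives
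\[
r^2\big(e(r)-e(r')\big)\le d^2\big(T_u(r')-T_u(r)\big)\le r'^2\big(e(r)-e(r')\big).
\]
Summing over partitions, we find that $d^2\,T_u(r)$ is the Riemann--Stieltjes integral $-\int_0^r\varrho^2\,de(\varrho)$. The same holds for $v$, so $T_u=T_v=:T$.

If $0<t<T(\infty)$ and $r=d/\lambda(t)$, where $\lambda$ is the slope of $u$, then $T(r)\le t\le T(r+\eps)$ for every $\eps>0$. Proposition~\ref{prop:comp} then gives $u(t)=v(t)$. Both flows are continuous, and they are constant after $T(\infty)$.
\end{proof}

\subsection{Continuous data}

\begin{definition}
Let $F$ be real-valued. We say that $\Om$ is \emph{regular for $F$} if for all $x_0\in\partial\Om$ and $K,\eta>0$ there are functions $h_\pm\in C(\overline\Om)$ of finite energy, minimizing $\Phi_{h_\pm}$, such that $h_\pm(x_0)=0$ and $\pm h_\pm(x)\ge K|x-x_0|-\eta$ in $\overline\Om$.
\end{definition}

\begin{lemma}
The domain $\Om$ is regular for a real-valued $F$ in each of the following cases:
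\begin{enumerate}
\item[(i)] $\Om$ is strictly convex;
\item[(ii)] $\Om$ is convex and $F$ is superlinear;
\item[(iii)] $c|\xi|^p-C\le F(\xi)\le C(1+|\xi|^p)$ for some $p>1$ and $c,C>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (i), take large multiples of an affine function supporting $\Om$ at $x_0$. In the other two cases it is known that, for every Lipschitz boundary datum, the Dirichlet problem has a minimizer which is continuous in $\overline\Om$ and attains the datum. See \cite{Bo} for (ii) and \cite[Ch.~7]{Gi} for (iii). Let $h$ be such a minimizer for the datum $K|x-x_0|$. If $\ell(x)=Ke\cdot(x-x_0)$ with $|e|=1$, then $h\vee\ell$ is again a minimizer, by \eqref{eq:subD}. Repeating this with finitely many directions $e$ produces $h_+$. The construction of $h_-$ is symmetric.
\end{proof}

\begin{theorem}\label{th:cont}
Let $u^0\in C(\overline\Om)$ with $\Phi(u^0)<+\infty$. Consider either
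\begin{itemize}
\item the Neumann problem, with $\Om$ convex, or
\item the Dirichlet problem with $g=u^0|_{\partial\Om}$, with $\Om$ regular for $F$.
\end{itemize}
Then there is exactly one gradient flow $u$ starting from $u^0$, and it is continuous in $[0,+\infty)\times\overline\Om$. For any choice of minimizers in \eqref{eq:MM}, $u_\tau\to u$ in $L^1(\Om)$ as $\tau\to0$, locally uniformly in time.
\end{theorem}

\begin{proof}
In the Dirichlet case we first check \eqref{eq:BC} with $r_0=0$. Given $\eta>0$, choose $K$ such that $|u^0(x)-u^0(y)|\le\eta+K|x-y|$. For $x_0\in\partial\Om$, Remark~\ref{rem:max} shows that every gradient flow satisfies
\[
h_--2\eta\le u(t)-u^0(x_0)\le h_++2\eta\qquad\text{for all }t\ge0.
\]
Since $h_\pm$ are continuous and vanish at $x_0$, \eqref{eq:BC} follows by a finite covering of $\partial\Om$.

In both cases Lemma~\ref{lem:time} now applies with $r_0=0$. This gives uniqueness, and hence the convergence of $u_\tau$. Finally, \eqref{eq:P} with $v=u$ and $s=t$ shows that the functions $u(t)$ are equicontinuous. As $u$ is continuous with values in $L^1(\Om)$, it is continuous in $(t,x)$.
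\end{proof}

The same estimate yields the flow equation without strong convexity.

\begin{corollary}
Consider the Neumann problem on a convex domain. Let $u^0$ be Lipschitz, with $H:=\|F(\nabla u^0)\|_\infty<+\infty$. Then, for a.e.\ $t>0$, the flow is differentiable at $t$ in $L^1(\Om)$, we have $\dot u(t)\in L^\infty(\Om)$, and \eqref{eq:flow} holds.
\end{corollary}

\begin{proof}
By Young's inequality, $u^0(x)-u^0(y)\le\eps H+c_\eps(x-y)$ for every $\eps>0$. We apply Steps~2 and~3 of the proof of Proposition~\ref{prop:comp} with $v=u$ and $\delta=\eps H$. Setting $r(t)=d/\lambda(t)$, we get
\[
\|u(t)-u(s)\|_\infty\le H\,(r(t)-r(s))\qquad\text{for }0<s<t<T_u(\infty).
\]
As $r$ is monotone, $u$ has locally bounded variation with values in $L^2(\Om)$ on this interval. So it is differentiable a.e., with $\|\dot u\|_\infty\le H\dot r$.

By \eqref{eq:EDE}, for a.e.\ $t$ we have $\|\dot u\|_1=\lambda$ and $\frac d{dt}\Psi(u)=-\lambda^2$. Choose $q\in-\partial\Psi(u(t))$ with $\|q\|_\infty=\lambda(t)$. The subgradient inequality, used for time increments of both signs, gives $\int_\Om q\dot u=\lambda^2=\|q\|_\infty\|\dot u\|_1$. Thus $q\in\|\dot u\|_1\sign(\dot u)$. After $T_u(\infty)$ the equation is trivial.
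\end{proof}

\begin{remark}\label{rem:nonconvex}
The convexity of $\Om$ cannot simply be dropped in the Neumann case. Let $F(\xi)=|\xi_1|+|\xi_2|$ and $\Om=\{|x_1|<2,\ |x_2|<\min(e^{|x_1|-1},1)\}\subset\R^2$. Define
\[
z=(1,x_2\sign x_1)\quad\text{for }|x_1|<1,\qquad z=(2-|x_1|,0)\quad\text{for }|x_1|>1.
\]
Then $|z_1|,|z_2|\le1$, $z\cdot\nu=0$ and $|\Div z|=1$, with $\Div z=\sign x_1$ for $|x_1|<1$. We have $\Phi(w)\ge-\int_\Om w\Div z$ for all $w$. Equality holds if $w$ is a non-decreasing function of $x_1$ equal to $\sign x_1$ for $|x_1|\ge1$, so such functions have slope at most $1$. Hence any curve of such functions which moves monotonically towards $\sign x_1$, with unit speed in $L^1$, satisfies \eqref{eq:EDI}, and it can be continued by any gradient flow. Starting from $u^0=(-1)\vee(x_1\wedge1)$, one may move either half of the graph first.
\end{remark}

\subsection{Data of finite energy}
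We now assume that
\begin{equation}\label{eq:dgrowth}
d\ge2\qquad\text{and}\qquad F(\xi)\ge c|\xi|^d-c'\quad\text{for some }c>0.
\end{equation}
Functions of finite energy may still be discontinuous and unbounded. The next lemma combines two classical arguments, the De Giorgi--Stampacchia truncation and the oscillation estimate on spheres.

\begin{lemma}\label{lem:mod}
Assume \eqref{eq:dgrowth} and let $E>0$. There is a function $\omega$, with $\omega(t)\to0$ as $t\to0$, such that the following holds. If $\Psi(w)\le E$ and $|\partial\Psi|(w)\le\lambda$ with $\lambda\ge1$, then $w\in C(\overline\Om)$ and, for small $t$ and all $x_0\in\overline\Om$,
\[
\osc_{\Om\cap B(x_0,\,t\lambda^{-1/d})}w\le\omega(t).
\]
In the Dirichlet case, moreover, $w=g$ on $\partial\Om$.
\end{lemma}

\begin{proof}
Let $B=B(x_0,\rho)$, with $\lambda^{1/d}\rho$ small. Suppose that $w\le k_0$ on $\Om\cap\partial B$ and, in the Dirichlet case, that $g\le k_0$ on $B\cap\partial\Om$. We claim that
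\begin{equation}\label{eq:DG}
w\le k_0+C\lambda^{1/d}\rho\qquad\text{in }B\cap\Om.
\end{equation}
For $k\ge k_0$ let $\phi=(w-k)^+\chi_B$, $I(k)=\int_\Om\phi$ and $a(k)=|\{\phi>0\}|=-I'(k)$. Comparing $w$ with $w-\phi$ in \eqref{eq:slope} gives $c\int_\Om|\nabla\phi|^d\le\lambda I+c'a$. As $\phi$ vanishes on at least half of $\Om$, the Sobolev inequality in $W^{1,1}(\Om)$ and H\"older's inequality give $I\le Ca\|\nabla\phi\|_d$. Hence
\[
(I/a)^d\le C\lambda a\,(I/a+1).
\]
Since $\lambda a$ is bounded and $d\ge2$, it follows that $I\le C\lambda^{1/d}a^{1+1/d}$. Thus $I^{1/(d+1)}$ decreases at a rate at least $C^{-1}\lambda^{-1/(d+1)}$ until it vanishes. As $I(k_0)\le C\lambda^{1/d}\rho^{d+1}$, we obtain \eqref{eq:DG}.

For $\tilde w\in W^{1,d}(B(x_0,R))$, Morrey's inequality on spheres gives
\[
\int_0^R\Big(\osc_{\partial B(x_0,\rho)}\tilde w\Big)^d\,\frac{d\rho}\rho\le C\int_{B(x_0,R)}|\nabla\tilde w|^d .
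\]
Take $R=\sqrt t\,\lambda^{-1/d}$. If the right-hand side is bounded, there is $\rho\in(t\lambda^{-1/d},R)$ for which the oscillation on the sphere is at most $C|\log t|^{-1/d}$.

In the Neumann case we let $\tilde w$ be a Sobolev extension of $w$. Then \eqref{eq:DG} and the symmetric lower bound give the result, with $\omega(t)=C(|\log t|^{-1/d}+\sqrt t)$. The same argument works in the Dirichlet case when $B(x_0,R)\subset\Om$.

In the Dirichlet case with $x_0\in\partial\Om$, let $\bar g$ be the maximum of $g$ on $\partial\Om\cap\overline B(x_0,R)$, and let $\tilde w$ be $(w-\bar g)^+$ extended by zero. This function vanishes on an open part of each small sphere centered at $x_0$. So \eqref{eq:DG} gives $w\le\bar g+C(|\log t|^{-1/d}+\sqrt t)$ in $\Om\cap B(x_0,t\lambda^{-1/d})$. The lower bound is symmetric, and $g$ is uniformly continuous. Finally, if $x_0\in\Om$ and $B(x_0,R)\not\subset\Om$, then $B(x_0,t\lambda^{-1/d})$ lies in a ball of radius $2\sqrt t\,\lambda^{-1/d}$ centered on $\partial\Om$, to which the last estimate applies.
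\end{proof}

\begin{theorem}\label{th:crit}
Assume \eqref{eq:dgrowth}. Consider either the Neumann problem on a convex domain, or the Dirichlet problem with continuous boundary datum on any Lipschitz domain. Then for every $u^0$ with $\Psi(u^0)<+\infty$ there is exactly one gradient flow $u$ starting from $u^0$, and $u_\tau\to u$ as $\tau\to0$.
\end{theorem}

\begin{proof}
Let $u,v$ be two flows starting from $u^0$. Let $0<r\le d$ and $\mu=d/r$. By Lemma~\ref{lem:mod}, the functions $u(t)$ with $t\ge T_u(r)$ are equicontinuous and, in the Dirichlet case, equal to $g$ on $\partial\Om$. The same holds for $v$. So the assumptions of Proposition~\ref{prop:comp} are satisfied with $r_0=r$. By \eqref{eq:EDE},
\[
\mu\|U(r)-u^0\|_1\le\mu\int_0^{T_u(r)}\lambda\le\int_0^{T_u(r)}\lambda^2\longrightarrow0\qquad\text{as }r\to0,
\]
and likewise for $V$. Averaging over balls of radius $t\mu^{-1/d}$, we get
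\[
\|U(r)-V(r)\|_\infty\le2\omega(t)+Ct^{-d}\mu\,\|U(r)-V(r)\|_1 .
\]
Letting $r\to0$ and then $t\to0$, we see that $\|U(r)-V(r)\|_\infty\to0$. We conclude by Lemma~\ref{lem:time}.
\end{proof}

If $d=1$ and $F$ is superlinear, every datum of finite energy is continuous, and Theorem~\ref{th:cont} applies. In particular, under the boundary conditions above, uniqueness holds for all strongly convex $F$ and all data of finite energy when $d\le2$.

\section{Non-uniqueness of solutions}\label{sec:non}

We now show that the exponent in \eqref{eq:dgrowth} cannot be lowered, and that the datum in Theorem~\ref{th:cont} cannot be allowed a single singular point.

\begin{theorem}\label{th:non}
Let $d\ge2$ and $1<p<d$. There exist a ball $\Om$ centered at the origin, a radial integrand $F\in C^\infty(\R^d)$ with
\[
\gamma(1+|\xi|)^{p-2}I\le D^2F(\xi)\le\gamma^{-1}(1+|\xi|)^{p-2}I\qquad\text{for some }\gamma>0,
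\]
and a radial datum $u^0\in W_0^{1,p}(\Om)\cap C^1(\overline\Om\setminus\{0\})$, with the following property. Both for Neumann and for homogeneous Dirichlet conditions, the scheme \eqref{eq:MM} has a unique solution for each $\tau>0$, but there are two different limit solutions.

There is also $p_0=p_0(d)>1$ such that the same conclusion holds for $F(\xi)=|\xi|^p/p$ if $1<p<p_0$.
\end{theorem}

For $p=2$ and $d\ge3$ the integrand is smooth and strongly convex, with bounded Hessian. Both limits then solve \eqref{eq:flow}, by \cite[Thm.~2.14]{CN}.

The datum consists of concentric annuli of alternating sign, arranged in infinitely many scales. On the range of gradients relevant to each scale, $F$ is close to a multiple of $|\xi|$. The annuli collapse one after the other, starting from the center, and the central region keeps its sign as it grows. This sign is selected by the first step of the scheme, and it depends on $\tau$.

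\subsection{The construction}
For $0<a<b$ let
\[
h(a,b)=\frac{a^{d-1}+b^{d-1}}{\int_a^b\rho^{d-1}d\rho}.
\]
We have $h(a,b)\ge2/(b-a)$ by convexity, and $2/h(a,b)=(b-a)\big(1+O((b-a)^2/a^2)\big)$. Set $\eta=1/20$. We can fix an integer $j_0\ge10$, depending only on $d$, such that for all $i\ge j_0$
\begin{equation}\label{eq:h}
h\big(i^2+3\eta,(i+1)^2-3\eta\big)<\frac1i,\qquad h\big((i-3)^2+2\eta,(i-1)^2-6\eta\big)<\frac1i.
\end{equation}
Let $J$ be a large integer with $J-j_0$ even, and set
\begin{gather*}
A=2000j_0^2,\qquad K=\frac{(J+1)^2}{j_0^2},\qquad M=AK,\qquad L=M^{p-1},\\
\sigma=\frac1{16J^2},\qquad s=\frac4\eta,\qquad\theta=1+\frac\eta{(J+1)^2}.
\end{gather*}
Note that $\sigma<s<\sigma M$. Below, $C$ and the implied constants depend only on $d$. We require that
\begin{equation}\label{eq:J}
A^p<K^{d-p}.
\end{equation}
All other largeness conditions on $J$ depend only on $d$.

We take $F(\xi)=\int_0^{|\xi|}\varphi$, where $\varphi$ is an odd increasing homeomorphism of $\R$ such that
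\begin{equation}\label{eq:phi}
\varphi(\sigma)=1,\qquad\varphi(s)\le\theta,\qquad\varphi(Mt)=L\varphi(t)\quad\text{for }t\ge\sigma.
\end{equation}
As $s<\sigma M$, we can choose $\varphi$ smooth, linear near $0$, and with $\varphi'>0$. Then $F$ satisfies the bounds in the theorem. Alternatively, fix $J$ such that \eqref{eq:J} holds for all $p\le3/2$. Then $\varphi(t)=(t/\sigma)^{p-1}$, $t\ge0$, satisfies \eqref{eq:phi} for $p$ close to $1$. This gives $|\xi|^p/p$ up to a constant factor, which only rescales time.

For $k\ge0$, working \emph{at scale $k$} means making the substitutions
\begin{gather*}
u\to A^{-k}u(K^{-k}\,\cdot),\qquad\varphi\to\varphi_k=L^{-k}\varphi(M^k\,\cdot),\\
\lambda\to(LK)^{-k}\lambda,\qquad\tau\to(LK^{d+1}/A)^k\tau.
\end{gather*}
They preserve the scheme, with $\lambda$ standing for the speeds $\lambda_n=\|u^n-u^{n-1}\|_1/\tau$. The \emph{flux} of a radial function $u(\rho)$ at scale $k$ is $z=\varphi_k(u')$, and we write $\A u=\rho^{1-d}(\rho^{d-1}z)'$. At every scale,
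\begin{equation}\label{eq:TV}
|z|\le1\ \Longrightarrow\ |u'|\le\sigma,\qquad\qquad|z|\ge\theta\ \Longrightarrow\ |u'|\ge s.
\end{equation}

Let $e_j=(-1)^{J-1-j}$, so that $e_{j_0}=-1$ and $e_{J-1}=1$. We define a profile $w_k$, vanishing outside $[j_0^2,J^2+\eta]$, by setting for $j_0\le j<J$
\[
w_k=1\ \text{ on }[j^2,(j+1)^2]\ \text{ if }e_j=1,\qquad w_k=-1\ \text{ on }[j^2+\eta,(j+1)^2-\eta]\ \text{ if }e_j=-1.
\]
There remain intervals of length $\eta$, on each of which $w_k$ must change by $1$ or $2$. On each of them we prescribe $\varphi_k(w_k')=\pm t\beta$. Here $\beta$ is a translate of a fixed smooth cut-off function, supported in the interval, with values in $[0,1]$ and equal to $1$ on its middle half. Since $s\eta/2=2$, some $t\in(0,\varphi(s)]$ gives the required increment. Thus $w_k\in C^1$, and at scale $k$
\[
|w_k|\le1,\qquad|w_k'|\le s,\qquad|\A w_k|\le C.
\]
Finally, let $\Om$ be the ball of radius $2(J+1)^2$, and
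\[
u^0(x)=\sum_{k\ge0}(-A)^kw_k(K^k|x|).
\]
The terms have disjoint supports. The series converges in $W^{1,p}_0(\Om)$, because $M^pK^{-d}<1$ by \eqref{eq:J}. At scale $k$ we have $u^0=(-1)^kw_k$ on $[j_0^2,(J+1)^2]$, and $|u^0|\le1/A$ on $[(J+1)^2,R]$. Here and below, $R$ is the radius of the rescaled domain.

\subsection{Radial barriers}
Let $(u^n)$ be the discrete evolution with datum $u^0$ or $-u^0$. It is unique by \cite[Lemma 2.1]{CN}, and hence radial. The Euler--Lagrange equation is
\begin{equation}\label{eq:EL}
\A u^n\in\lambda_n\sign(u^n-u^{n-1}),\qquad n\ge1.
\end{equation}
In particular $u^n\in C^1([0,R])$ for $n\ge1$. Its flux vanishes at $0$, and also at $R$ in the Neumann case. For $\mu>0$, let $n(\mu)$ be the first $n\ge1$ with $\lambda_n\le\mu$. Since $\sum_n\tau\lambda_n^2\le2\Psi(u^0)$, we have
\begin{equation}\label{eq:nmu}
\tau\,n(\mu)\le\tau+2\Psi(u^0)/\mu^2.
\end{equation}

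We use two elementary principles on a closed interval $I\subset[0,R]$.

\smallskip\noindent\emph{Minimum principle.} Suppose that $u^{n-1}\ge c$ in $I$, that $u^n\ge c$ at the endpoints of $I$ lying in $(0,R)$, and that $c\le0$ if $R\in I$. Then $u^n\ge c$ in $I$. Indeed, replacing $u^n$ by $u^n\vee c$ in $I$ increases neither term in \eqref{eq:MM}.

\smallskip\noindent\emph{Comparison principle.} Let $\psi\in C^1(I)$ have Lipschitz flux, vanishing at $0$ if $0\in I$. Suppose that $\A\psi\ge\A u^n$ a.e.\ on $\{u^n<\psi\}$, and that $\psi\le u^n$ at the nonzero endpoints of $I$. In the Neumann case the condition at $R$ may be replaced by $\psi'(R)<0$. Then $\psi\le u^n$ in $I$.

Indeed, on a component of $\{u^n<\psi\}$ the function $\rho^{d-1}(\varphi_k(\psi')-\varphi_k((u^n)'))$ is non-decreasing. It is nonnegative at the left end and nonpositive at the right end, so it vanishes. The right end is then a contact point and $\psi-u^n$ is constant on the component, which is absurd.

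\smallskip
The next two lemmas hold at any scale. The first one says that wide plateaus persist, and the second one that narrow valleys are filled.

\begin{lemma}\label{lem:persist}
Let $1\le a<a+6\eta<b\le(J+1)^2$, $\mu>h(a+2\eta,b-2\eta)$, $0\le m\le n(\mu)$ and $c\le1$. Suppose that $u^m\ge c$ on $[a,b]$, and that $u^n(a),u^n(b)\ge-2$ for $n\ge m$. Then
\[
u^n\ge c-\sigma(b-a)-C\mu\tau/a\qquad\text{on }[a+3\eta,b-3\eta],\quad\text{for }m\le n\le n(\mu).
\]
\end{lemma}

\begin{proof}
Put $a'=a+2\eta$, $b'=b-2\eta$ and $h=h(a',b')$. Let $\psi$ solve $\A\psi=-h$ with flux $z(a')=1$, so that $z(b')=-1$. Explicitly, $z=\frac hd(\bar\rho^d\rho^{1-d}-\rho)$ for some $\bar\rho\in(a',b')$. We normalize by $\max\psi=\psi(\bar\rho)=c$.

The functions $z$, $\rho z$ and $z/\rho$ are decreasing. Hence $|z|\le1$ on $[a',b']$, while $z\ge a'/\rho\ge\theta$ on $[a,a+\eta]$ and $z\le-\rho/b'\le-\theta$ on $[b-\eta,b]$. By \eqref{eq:TV},
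\[
\psi\ge c-\sigma(b-a)\ \text{ on }[a',b'],\qquad\psi(a),\psi(b)\le c-s\eta\le-3.
\]
If $\psi\le u^{n-1}$ and $n<n(\mu)$, then \eqref{eq:EL} gives $\A u^n=-\lambda_n<\A\psi$ on $\{u^n<\psi\}$. By comparison and induction, $u^n\ge\psi$ on $[a,b]$ for $m\le n<n(\mu)$.

For $n=n(\mu)>m$ we have $\|u^n-u^{n-1}\|_1\le\mu\tau$. So each of the intervals $[a',a'+\eta]$ and $[b'-\eta,b']$ contains a point where $|u^n-u^{n-1}|\le C\mu\tau/a$. We conclude by the minimum principle between these two points.
\end{proof}

\begin{lemma}\label{lem:fill}
If $n\ge1$, $0<a<b\le R$ and $\lambda_n(b-a)\le2$, then
\[
u^n\ge\min\{u^n(a),u^n(b)\}-\sigma(b-a)\qquad\text{on }[a,b].
\]
\end{lemma}

\begin{proof}
We may assume that the minimum is attained at an interior point $\bar\rho$, where the flux $z$ vanishes. By \eqref{eq:EL},
\[
|z(\rho)|\le\lambda_n\rho^{1-d}\Big|\int_{\bar\rho}^\rho t^{d-1}dt\Big|.
\]
The right-hand side increases as $\rho$ moves away from $\bar\rho$ in either direction. Since $\lambda_n\le h(a,b)$, it is at most $1$ at one of the points $a,b$. Between that point and $\bar\rho$ we have $|(u^n)'|\le\sigma$.
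\end{proof}

\subsection{From one scale to the next}
We say that $(u^n)$ is \emph{positive at scale $k$} if, at that scale, there is $m$ with $1\le m\le n(1/J)$ such that
\begin{equation}\label{eq:pos}
\begin{cases}
u^m\ge1/2&\text{on }[0,(J-2)^2],\\
u^n\ge-2/A&\text{on }[0,R]\text{ for }n\ge m,\\
u^n\ge-2/A&\text{on }[(J+1)^2,R]\text{ for }n\ge0.
\end{cases}
\end{equation}

\begin{lemma}\label{lem:prop}
Let $C_0>0$, and let $J$ be large in terms of $d$ and $C_0$. If $(u^n)$ is positive at scale $k+1$, and $\tau\le C_0/J$ at scale $k$, then $(u^n)$ is positive at scale $k$.
\end{lemma}

\begin{proof}
We work at scale $k$. For large $J$, the assumption provides an index $m$ with $1\le m\le n(LK/J)\le n(1/j_0)$ such that
\[
u^m\ge1\ \text{ on }[0,j_0^2-4\eta],\qquad u^n\ge-2\ \text{ on }[0,R]\text{ for }n\ge m,\qquad u^n\ge-2\ \text{ on }[j_0^2,R]\text{ for }n\ge0.
\]
The last two bounds give the endpoint conditions in all the applications of Lemma~\ref{lem:persist} below.

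Let $\mathcal I$ consist of $J$ and of those $i\in\{j_0,\dots,J-1\}$ for which the datum equals $1$ on $[i^2+\eta,(i+1)^2-\eta]$. For $i\in\mathcal I$, let $c_i$ be the value of the datum on this interval, so that $c_i=1$ for $i<J$ and $c_J=0$. The first element of $\mathcal I$ is at most $j_0+1$, and consecutive elements differ by at most $2$. Set $\delta_i=4i\sigma+C\tau i^{-3}$.

Let $i\in\mathcal I$, and suppose that
\begin{equation}\label{eq:ind}
u^{m'}\ge c\ \text{ on }[0,(i-1)^2-4\eta]\qquad\text{for some }c\le1\text{ and }m\le m'\le n(1/i).
\end{equation}
By \eqref{eq:h}, we can apply Lemma~\ref{lem:persist} with $\mu=1/i$ on $[(i-3)^2,(i-1)^2-4\eta]$, starting from step $m'$. Together with the minimum principle, this gives
\begin{equation}\label{eq:core}
u^n\ge c-\delta_i\ \text{ on }[0,(i-1)^2-7\eta],\qquad m'\le n\le n(1/i).
\end{equation}
The same lemma on $[i^2+\eta,(i+1)^2-\eta]$, starting from step $0$, gives
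\begin{equation}\label{eq:ring}
u^n\ge c_i-\delta_i\ \text{ on }[i^2+4\eta,(i+1)^2-4\eta],\qquad0\le n\le n(1/i).
\end{equation}
The gap between these two intervals has length $2i-1+11\eta<2i$. So Lemma~\ref{lem:fill} applies at step $n(1/i)$, and
\begin{equation}\label{eq:next}
u^{n(1/i)}\ge\min\{c,c_i\}-2\delta_i\ \text{ on }[0,(i+1)^2-4\eta].
\end{equation}
For $i<J$, this gives \eqref{eq:ind} for the next element of $\mathcal I$, with $c-2\delta_i$ in place of $c$.

For the first element of $\mathcal I$, \eqref{eq:ind} holds with $c=1$ and $m'=m$. For large $J$,
\[
2\sum_{i=j_0}^J\delta_i\le4\sigma J(J+1)+C\tau\le\frac12,\qquad\delta_J\le\frac1A.
\]
Let $N=n(1/J)$. Taking $i=J$ in \eqref{eq:core} and \eqref{eq:next}, we get $u^N\ge1/2$ on $[0,(J-2)^2]$ and $u^N\ge-2/A$ on $[0,(J+1)^2-4\eta]$. By \eqref{eq:ring} and the minimum principle, $u^n\ge-1/A$ on $[(J+1)^2-4\eta,R]$ for $n\le N$. Thus $u^N\ge-2/A$ everywhere, and by the minimum principle the same holds for all $n\ge N$. This is \eqref{eq:pos}, with $N$ in place of $m$.
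\end{proof}

\subsection{The first step}

\begin{lemma}\label{lem:seed}
For each $k\ge1$ there is a time step $\tau_k>0$ for which the discrete evolution with datum $(-1)^ku^0$ is positive at scale $k$. At that scale, $\tau_k\le CJ^{2d+1}$.
\end{lemma}

\begin{proof}
We work at scale $k$, and denote the datum again by $u^0$, so that $u^0=w_k$ on $[j_0^2,(J+1)^2]$. Let $\lambda=1/(J-\frac12)$, and let $u^1$ minimize $\Psi(v)+\lambda\|v-u^0\|_1$. Then $u^1$ is bounded, because $|\A u^1|\le\lambda$, while $u^0$ is not. So $\tau_k:=\|u^1-u^0\|_1/\lambda$ is positive. By \eqref{eq:EL} and convexity, $u^1$ is the first step of the scheme with time step $\tau_k$, and $\lambda_1=\lambda$.

\smallskip\noindent\emph{Step 1. The size of $\tau_k$.} Let $\tilde u$ be the sum of the terms of index less than $k$ in the series defining $u^0$. We have $|\A\tilde u|\le C/K\le\lambda/2$, so that $\Psi(\tilde u)\le\Psi(u^1)+\frac\lambda2\|u^1-\tilde u\|_1$. By minimality, $\Psi(u^1)+\lambda\|u^1-u^0\|_1\le\Psi(\tilde u)+\lambda\|\tilde u-u^0\|_1$. Adding the two inequalities, we find
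\[
\|u^1-u^0\|_1\le3\|\tilde u-u^0\|_1\le CJ^{2d}\sum_{i\ge0}(AK^{-d})^i\le CJ^{2d}.
\]

\smallskip\noindent\emph{Step 2. A barrier.} Let $\chi=-1$ on $[J^2,R]$ and on the intervals $[j^2,(j+1)^2]$ with $j_0\le j<J$ and $e_j=1$. Let $\chi=1$ elsewhere. Define $\psi$ and its flux $z$ by
\[
\A\psi=\lambda\chi,\qquad z(0)=0,\qquad\psi(0)=3/4.
\]
For $j_0\le j\le J$, write $j^{2d-2}z(j^2)=e_j\lambda S_j$. Then $|S_{j_0}|=j_0^{2d}/d$ and
\[
S_j+S_{j+1}=\frac{(j+1)^{2d}-j^{2d}}d=2\int_j^{j+1}t^{2d-1}dt.
\]
Put $E_j=S_j-j^{2d-1}$. Then $E_j+E_{j+1}$ is twice the error of the trapezoidal rule for $t^{2d-1}$, hence a polynomial in $j$ of degree at most $2d-3$. It follows that $E_{j+2}-E_j=O(j^{2d-4})$, and so $E_j=O(j^{2d-3})$. Therefore
\begin{equation}\label{eq:peaks}
z(j^2)=e_j\,\frac{j+O(1/j)}{J-\frac12}\qquad\text{for }j_0\le j\le J.
\end{equation}

On an interval where $\chi$ is constant we have $z=\lambda\chi\rho/d+\alpha\rho^{1-d}$ for some $\alpha$. So either $z$ is monotone or $|z|$ is convex, and $|z|$ is largest at an endpoint. By \eqref{eq:peaks}, $|z|\le1$ on $[0,(J-1)^2]$ for large $J$.

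On $[(J-1)^2,R]$ we have $\chi=-1$ and $\alpha>0$, so $z$ is decreasing there. Moreover $z(J^2)=-1-\frac1{2J}+O(J^{-2})$, and $|z'|\le2/J$ on $[J^2-\eta,J^2]$. Hence $z\le-\theta$ on $[J^2-\eta,R]$. By \eqref{eq:TV}, and since $\sigma J^2=1/16$ and $s\eta=4$,
\[
\psi\le1\ \text{ on }[0,R],\qquad\psi\ge\tfrac12\ \text{ on }[0,(J-1)^2],\qquad\psi\le-3\ \text{ on }[J^2,R],\qquad\psi'(R)<0.
\]

In particular $\psi\le u^0$ wherever $\chi=-1$. By \eqref{eq:EL}, $\A u^1\le\lambda\chi$ a.e.\ on $\{u^1<\psi\}$. The comparison principle gives $u^1\ge\psi$, so $u^1\ge1/2$ on $[0,(J-1)^2]$. As $u^0\ge-1/A$ on $[(J-1)^2,R]$, the minimum principle gives $u^n\ge-1/A$ everywhere for all $n\ge1$. This proves \eqref{eq:pos} with $m=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:non}]
Passing from scale $k$ to scale $k-1$ multiplies the time step by $A/(LK^{d+1})\le CJ^{-2d-2}$. So the step $\tau_k$ of Lemma~\ref{lem:seed} is at most $C_0/J$ at all scales $k-1,\dots,0$, where $C_0$ depends only on $d$. Moreover $\tau_k\to0$ in the original variables. Let $(u^n)$ be the evolution with datum $u^0$ and step $\tau_k$. Since $F$ is even, Lemmas~\ref{lem:seed} and~\ref{lem:prop} show that $((-1)^ku^n)$ is positive at scale $0$. If $m_k$ is the corresponding index in \eqref{eq:pos}, the times $m_k\tau_k$ are bounded, by \eqref{eq:nmu}.

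We pass to the limit along a subsequence of the even integers $k$, and along a subsequence of the odd ones. We obtain limit solutions $u^+,u^-$ and times $t^+,t^-$ such that
\[
\pm u^\pm(t^\pm)\ge\frac12\ \text{ in }B_{(J-2)^2},\qquad\pm u^\pm(t)\ge-\frac2A\ \text{ in }\Om\text{ for all }t\ge t^\pm.
\]
At time $\max\{t^+,t^-\}$ we have $u^+-u^-\ge\frac12-\frac2A>0$ in $B_{(J-2)^2}$.
\end{proof}

\appendix
\section{Approximation of convex functions of gradients}\label{app}

Let $D$ be a bounded convex open set, which we may assume to contain the origin, and write $\Phi=\Phi(\cdot\,;D)$. Fix $\theta_j\uparrow1$, and mollifiers $\varrho_j$ supported in balls of radius less than $\dist(\theta_jD,\partial D)$. For $v\in L^1(D)$ set
\begin{equation}\label{eq:reg}
v_j(x)=\theta_j^{-1}(v*\varrho_j)(\theta_jx).
\end{equation}
Then $v_j\in C^\infty(\overline D)$ and $v_j\to v$ in $L^1(D)$. By Jensen's inequality, $\Phi(v_j)\le\theta_j^{-d}\Phi(v)$; see the proof of \cite[Lemma A.4]{CN}.

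\begin{lemma}\label{lem:approx}
There are smooth strongly convex functions $F_k\ge F_k(0)=0$, with associated energies $\Phi_k$, such that the following hold, also along any subsequence.
\begin{enumerate}
\item[(i)] $F_k^*\le F^*+1/k$ on $B_k$, and $\liminf_kF_k^*(z_k)\ge F^*(z)$ whenever $z_k\to z$.
\item[(ii)] If $v_k\to v$ in $L^1(D)$, then $\Phi(v)\le\liminf_k\Phi_k(v_k)$. Every sequence with $\Phi_k(v_k)+\|v_k\|_1$ bounded is relatively compact in $L^1(D)$.
\item[(iii)] $\limsup_k\Phi_k(v)\le\Phi(v)$ for $v\in C^1(\overline D)$. Every $v\in L^1(D)$ is the $L^1$ limit of a sequence $(v_k)$ with $\Phi_k(v_k)\to\Phi(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F^{(k)}(\xi)=\min_\zeta\big(F(\zeta)+k|\xi-\zeta|\big)$. Its conjugate equals $F^*$ on $\overline B_k$ and $+\infty$ elsewhere. Let $G$ be a mollification of $F^{(k)}+|\xi|^2/(2k)$, let $\xi_0$ be its minimum point, and set $F_k=G(\cdot+\xi_0)-G(\xi_0)$. As the mollification radius tends to zero, so does $\xi_0$. For a small enough radius we thus have
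\[
F^{(k)}(\xi)-\frac1k\le F_k(\xi)\le F(\xi)+\frac{1+|\xi|^2}k.
\]
These bounds give (i) and the first part of (iii). The second part of (iii) follows from \eqref{eq:reg}, (ii) and a diagonal argument.

For (ii), let $\Phi^{(i)}$ be the energy associated with $F^{(i)}$. It is lower semicontinuous, and $\Phi_k\ge\Phi^{(i)}-|D|/k$ for $k\ge i$. For $i\ge c$ it controls the total variation, which gives compactness. As $i\to\infty$, the functions $F^{(i)}$ and their recession functions increase to $F$ and $F^\infty$. So $\Phi^{(i)}$ increases to $\Phi$, and the lower bound follows.
\end{proof}

\end{document}
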